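\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Saddle projective planes and free boundary saddle M\"obius bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A05, 53C42, 57R42}
\keywords{Saddle surfaces, non-orientable surfaces, regular homotopy, free boundary}

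\begin{document}

\begin{abstract}
We construct smooth saddle projective planes in $\Sp^3$ and smooth free boundary saddle M\"obius bands in the unit ball of $\R^3$, two topological types that are forbidden for minimal surfaces. More generally, we show that every immersion of a closed surface in $\Sp^3$ is regularly homotopic to a saddle one.
\end{abstract}

\maketitle

\section{Introduction}

In 1970, Lawson \cite{L} proved that every closed surface can be minimally immersed in $\Sp^3$, with one exception: the projective plane. The exception comes from Almgren's theorem \cite{A}. The double cover of a minimal projective plane would be a minimal sphere which is not embedded, whereas all minimal spheres in $\Sp^3$ are equators.

Minimal surfaces belong to the much larger class of \emph{saddle} surfaces, those whose principal curvatures satisfy $\kappa_1\kappa_2\leq 0$. G\'alvez, Mira and Tassi \cite{GMT} extended Almgren's theorem to all real analytic saddle spheres, and so there are no analytic saddle projective planes in $\Sp^3$ either. In the $\mathcal C^\infty$ category, uniqueness of the equators fails, as shown by examples of Martinez-Maure \cite{MM}, Panina \cite{Pa} and G\'alvez-Mira-Tassi \cite{GMT}. These examples are spheres, and they do not decide whether the topological restriction survives.

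There is a parallel restriction for \emph{free boundary} surfaces in the closed unit ball $\B^3\subset\R^3$, that is, compact surfaces immersed in $\B^3$ whose boundary lies on $\partial\B^3$ and which are orthogonal to $\partial\B^3$ there. Karpukhin, Kusner, McGrath and Stern \cite{KKMS} realized every orientable topological type by a free boundary minimal surface. The M\"obius band, however, has no free boundary minimal immersion in $\B^3$, by a theorem of Toro Cardona \cite{T}, although Fraser and Schoen \cite{FS} found one in $\B^4$. For saddle surfaces, Cerezo \cite{Ce} has constructed smooth non-planar free boundary disks, in contrast with Nitsche's uniqueness theorem \cite{N}.

This leads to the following problems which, as far as we know, have not been answered:
\begin{enumerate}[(1)]
\item Is there a smooth saddle projective plane in $\Sp^3$? Which regular homotopy classes of closed surfaces in $\Sp^3$ contain a saddle immersion?
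\item Is there a smooth free boundary saddle M\"obius band in $\B^3$?
\end{enumerate}

The usual way of adding a cross-cap to an immersed surface is to take a connected sum with a small Boy surface. This creates points with $\kappa_1\kappa_2>0$, because every closed surface in $\R^3$ has them. A second difficulty is that the saddle condition is not open: it can be destroyed by arbitrarily small perturbations near a point where $\kappa_1\kappa_2=0$. Nevertheless, both problems have a complete answer.

\begin{theorem}\label{thm:sphere}
Every immersion of a closed connected surface in $\Sp^3$ is regularly homotopic to a $\mathcal C^\infty$ saddle immersion. In particular, there exist $\mathcal C^\infty$ saddle projective planes in $\Sp^3$.
\end{theorem}

\begin{theorem}\label{thm:ball}
Every compact connected non-orientable surface with non-empty boundary admits a $\mathcal C^\infty$ free boundary saddle immersion in $\B^3$. In particular, there exist $\mathcal C^\infty$ free boundary saddle M\"obius bands in $\B^3$.
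\end{theorem}

Thus the projective plane is the only closed surface which has smooth saddle immersions in $\Sp^3$ but no analytic ones. Together with \cite{KKMS}, Theorem \ref{thm:ball} shows that there is no restriction on the topology of a smooth free boundary saddle surface in $\B^3$. We do not know whether a free boundary saddle M\"obius band can be analytic, or can have an embedded boundary curve.

The idea of the proofs is that a cross-cap can be inserted at a branch point of multiplicity three. We pass to a triple branched cover of a non-trivial saddle sphere or disk, and replace each branch point by a piece modelled on Meeks' minimal M\"obius band \cite{Me} or on Enneper's surface. The pieces are given by explicit harmonic maps, so they are automatically saddle, and all cut-offs take place where $\kappa_1\kappa_2<0$. We also use connected sums along necks. Gluing constructions of this last kind for surfaces of non-positive curvature in $\R^3$ appear in the work of Connell-Ghomi \cite{CG} and Connell-Ullman \cite{CU}.

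The paper is organized as follows. In Section \ref{sec:caps} we build three saddle surfaces that agree near their boundary with a covering of a hyperbolic paraboloid; see Definition \ref{def:cap}. In Section \ref{sec:surgery} we attach them to given saddle surfaces and prove both theorems. All immersions are of class $\mathcal C^\infty$, and a point is called \emph{hyperbolic} if $\kappa_1\kappa_2<0$ there.

\section{Construction of saddle caps in \texorpdfstring{$\R^3$}{R3}}\label{sec:caps}

We write $\R^3=\C\times\R$, with coordinates $(z,t)$, and consider the convex set
$$\cK:=\{(z,t):|z|\leq 3,\ |t|\leq 9\}.$$
For an integer $m\geq1$, the map
\begin{equation}\label{eq:Ym}
Y_m(w):=\left(w^m,\Re w^{2m}\right),\qquad w\in\C^*:=\C\setminus\{0\},
\end{equation}
is an $m$-fold covering of the paraboloid $t=\Re z^2$ minus its vertex. In particular, it is an immersion all of whose points are hyperbolic.

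\begin{definition}\label{def:cap}
Let $N$ be a compact connected surface with boundary. A saddle immersion $Y:N\to\cK$ is a \emph{cap of multiplicity $m$} if each component of $\partial N$ has a collar, identified with the annulus $\{2\leq|w|^m\leq3\}$ so that the boundary curve is $\{|w|^m=3\}$, on which $Y=Y_m$.
\end{definition}

Our caps will be obtained from the following data.

\begin{definition}\label{def:models}
We consider three \emph{models}. Each consists of a surface $S$, an integer $m$, and harmonic functions $Z:S\to\C$ and $T,Q:S\to\R$.
\begin{enumerate}[(i)]
\item $S=\C$, $m=3$, and
$$Z=\zeta^3-3\bar\zeta,\qquad T=3\Re\zeta^2,\qquad Q=\Re\zeta^6.$$
\item $S$ is the open M\"obius band obtained as the quotient of $\C^*$ by the free involution $\zeta\mapsto-1/\bar\zeta$, $m=3$, and
$$Z=(1+\zeta)^3+\left(1-\frac1{\bar\zeta}\right)^3,\qquad T=6\Im\left(\zeta+\frac1\zeta\right),\qquad Q=\Re\left(\zeta^6+\frac1{\zeta^6}\right).$$
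These three functions are invariant under the involution.
\item $S=\C^*$, $m=1$, and
$$Z=\zeta+\frac1{\bar\zeta},\qquad T=2\log|\zeta|,\qquad Q=\Re\left(\zeta^2+\frac1{\zeta^2}\right).$$
\end{enumerate}
For each model and each $\varepsilon>0$, we set
\begin{equation}\label{eq:Xe}
X_\varepsilon:=\left(\varepsilon^mZ,\ \varepsilon^mT+\varepsilon^{2m}Q\right):S\longrightarrow\R^3.
\end{equation}
\end{definition}

The maps $(Z,T)$ parametrize Enneper's surface, Meeks' M\"obius band and the catenoid, respectively. The term $Q$ bends their ends towards the paraboloid.

\begin{remark}\label{rem:ends}
Models (i) and (ii) have one end, $\{|\zeta|>1\}$. Model (iii) has a second end, on which we use $1/\bar\zeta$ as the coordinate, again denoted by $\zeta$. This substitution preserves $Z$ and $Q$ and changes the sign of $T$. On every end of every model we then have, as $\zeta\to\infty$,
\begin{equation}\label{eq:asym}
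Z=\zeta^m+o(|\zeta|^m),\qquad T=o(|\zeta|^m),\qquad Q=\Re\zeta^{2m}+o(|\zeta|^{2m}).
\end{equation}
\end{remark}

\begin{lemma}\label{lem:harmonic}
For each model, $X_\varepsilon$ is a saddle immersion if $\varepsilon$ is small enough.
\end{lemma}

\begin{proof}
We first check that $(Z,T)$ is an immersion. In the three cases, the derivatives are
$$\begin{array}{llll}
\text{(i)} & Z_\zeta=3\zeta^2, & \overline{Z_{\bar\zeta}}=-3, & T_\zeta=3\zeta,\\[3pt]
\text{(ii)} & Z_\zeta=3(\zeta+1)^2,\quad & \overline{Z_{\bar\zeta}}=3(\zeta-1)^2\zeta^{-4},\quad & T_\zeta=-3i(\zeta^2-1)\zeta^{-2},\\[3pt]
\text{(iii)} & Z_\zeta=1, & \overline{Z_{\bar\zeta}}=-\zeta^{-2}, & T_\zeta=\zeta^{-1}.
\end{array}$$
In each case $Z_\zeta\,\overline{Z_{\bar\zeta}}+T_\zeta^2=0$, which says that $(Z,T)$ is weakly conformal. Since $Z_\zeta$ and $Z_{\bar\zeta}$ have no common zeros, the differential of $(Z,T)$ never vanishes, and so it has rank two.

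The same formulas show that $|Z_\zeta|\neq|Z_{\bar\zeta}|$ outside a compact set $S_0\subset S$. Hence $Z$ is a local diffeomorphism on $S\setminus S_0$, and $X_\varepsilon$ is an immersion there for every $\varepsilon$. On $S_0$, the maps $\varepsilon^{-m}X_\varepsilon=(Z,T+\varepsilon^mQ)$ converge in $\mathcal C^1$ to the immersion $(Z,T)$ as $\varepsilon\to0$. Thus $X_\varepsilon$ is an immersion for small $\varepsilon$.

Finally, if $\kappa_1\kappa_2>0$ at some point, the height over the tangent plane would have a strict local extremum there. This is impossible, because the composition of $X_\varepsilon$ with any affine function is harmonic.
\end{proof}

\begin{proposition}\label{pro:caps}
There exist:
\begin{enumerate}[(i)]
\item a cap of multiplicity $3$ for which $N$ is a disk;
\item a cap of multiplicity $3$ for which $N$ is a M\"obius band;
\item a cap of multiplicity $1$ for which $N$ is an annulus.
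\end{enumerate}
\end{proposition}

\begin{proof}
Take the corresponding model, and use the coordinate $w=\varepsilon\zeta$ on each end. By \eqref{eq:Xe} and \eqref{eq:asym}, $X_\varepsilon\to Y_m$ uniformly on compact subsets of $\{w\neq0\}$ as $\varepsilon\to0$. All these maps are harmonic, so their derivatives converge as well.

Let $N$ and $N_0\subset N$ be the compact surfaces obtained by removing from each end of $S$ the sets $\{|w|^m>3\}$ and $\{|w|>1\}$, respectively. For $\varepsilon<1$, the surface $N$ has the stated topology. Fix a smooth function $\chi(w)$ which vanishes for $|w|^m\leq5/4$ and equals $1$ for $|w|^m\geq7/4$, and define $Y:N\to\R^3$ by
$$Y:=X_\varepsilon\ \text{ on }N_0,\qquad Y:=(1-\chi)X_\varepsilon+\chi Y_m\ \text{ on each annulus }\{1\leq|w|^m\leq3\}.$$
This map is smooth, and it equals $Y_m$ for $2\leq|w|^m\leq3$.

On $\{1\leq|w|^m\leq2\}$, the map $Y$ converges to $Y_m$ in $\mathcal C^2$ as $\varepsilon\to0$. For small $\varepsilon$, it is therefore an immersion on this annulus, with only hyperbolic points, and it takes values in the interior of $\cK$. On $N_0$, it is a saddle immersion by Lemma \ref{lem:harmonic}. Moreover, by the maximum principle, $Y(N_0)$ lies in the convex hull of $Y(\partial N_0)$, and hence in $\cK$. So $Y$ is a cap.
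\end{proof}

\begin{remark}\label{rem:neck}
We call the cap in (iii) a \emph{neck}. The coordinates of its two ends differ by an antiholomorphic map. Consequently, once the neck is oriented, its projection to the $z$-plane preserves orientation on one collar and reverses it on the other.
\end{remark}

\section{Surgery on saddle surfaces}\label{sec:surgery}

In this section the ambient space is either $\Sp^3$ or $\B^3$. To place the caps in it, we use maps which preserve the saddle condition.

\begin{definition}\label{def:chart}
A \emph{chart} of $\B^3$ is an orientation-preserving affine isomorphism $\Phi$ of $\R^3$ such that $\Phi(\cK)$ lies in the interior of $\B^3$. A \emph{chart} of $\Sp^3$ is a map
$$\Phi:\R^3\to\Sp^3,\qquad\Phi(x)=\frac{A(x,1)}{|A(x,1)|},\qquad A\in\mathrm{GL}^+(4,\R).$$
\end{definition}

\begin{remark}\label{rem:projective}
Charts preserve the sign of $\kappa_1\kappa_2$, and so do the projective transformations $x\mapsto Ax/|Ax|$ of $\Sp^3$. Indeed, for a surface in $\Sp^3$, this sign is that of the Hessian determinant of the restriction of a linear function on $\R^4$ which defines the tangent equator. The restriction vanishes to first order at the point considered, so the sign is unchanged when it is multiplied by a positive function. In $\R^3$ the same holds with affine functions. Note also that any two charts of $\Sp^3$ differ by a projective transformation, and that this transformation is isotopic to the identity because $\mathrm{GL}^+(4,\R)$ is connected.
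\end{remark}

\begin{definition}\label{def:standard}
Let $f$ be a saddle immersion of a surface $\Sigma$. A closed disk $D$ in the interior of $\Sigma$ is \emph{standard}, with chart $\Phi$, if $f$ maps it diffeomorphically onto $\Phi(\{t=\Re z^2,\ |z|\leq3\})$.
\end{definition}

\begin{lemma}\label{lem:standard}
Let $f$ be a saddle immersion and $p$ an interior hyperbolic point, with $f(p)\notin\partial\B^3$ in the case of the ball. Then $f$ can be deformed through saddle immersions, within an arbitrarily small neighborhood of $p$, so that it has any prescribed finite number of pairwise disjoint standard disks.
\end{lemma}

\begin{proof}
The hypotheses hold at all points near $p$, so it is enough to produce one disk. Choose a chart in which $f(p)$ is the origin and a neighborhood of $p$ is the graph
$$t=\Re z^2+R(z),\qquad R(z)=O(|z|^3).$$
This is possible because all indefinite quadratic forms on $\R^2$ are linearly equivalent. The symmetries $(z,t)\mapsto(\bar z,t)$ and $(z,t)\mapsto(rz,r^2t)$ of the paraboloid allow us to adjust the orientation and the size of the chart.

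Let $\eta(z)$ be a smooth function which equals $1$ for $|z|\leq3$ and vanishes for $|z|\geq4$. For $s\in[0,1]$ and small $r>0$, consider the graphs of
$$u_s(z):=\Re z^2+\left(1-s\,\eta(z/r)\right)R(z).$$
We have $u_s=u_0$ for $|z|\geq4r$. For $|z|\leq4r$, the Hessian of $u_s$ differs from that of $\Re z^2$ by $O(r)$. Hence all these graphs are saddle when $r$ is small. The graph of $u_1$ over $\{|z|\leq3r\}$ is a standard disk for the chart obtained by composing with $(z,t)\mapsto(rz,r^2t)$.
\end{proof}

\begin{remark}[Attaching caps]\label{rem:attach}
Let $f$ be a saddle immersion of a possibly disconnected surface $\Sigma$, and let $\Sigma^\circ$ be obtained by removing the interiors of finitely many disjoint standard disks. Let $\pi:\widehat\Sigma\to\Sigma^\circ$ be a finite covering. Suppose that a boundary circle $\Gamma$ of $\widehat\Sigma$ covers $m$ times the boundary of a removed disk $D$ with chart $\Phi$. Then $\Gamma$ can be identified with $\{|w|^m=3\}$ so that $f\circ\pi=\Phi\circ Y_m$ on it.

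We may therefore glue a boundary circle of a cap $Y:N\to\cK$ of multiplicity $m$ to $\Gamma$, and extend $f\circ\pi$ by $\Phi\circ Y$. For a neck, we glue both boundary circles, and the two removed disks must have the same chart. Near each point of a seam, the extended map is a copy of $f$ near a point of $\partial D$. It is thus a smooth saddle immersion of the glued surface, and the points in the collars of the cap are hyperbolic. In the case of the ball, the cap lies in $\Phi(\cK)$, and so it does not meet $\partial\B^3$.
\end{remark}

The surgery needs an initial surface with a hyperbolic point. We take it from the following known results.

\begin{theorem}\label{thm:seeds}
\leavevmode
\begin{enumerate}[(a)]
\item \textup{(\cite{GMT}; see also \cite{MM,Pa})} There is a $\mathcal C^\infty$ saddle immersion of the $2$-sphere in $\Sp^3$ which is not totally geodesic.
\item \textup{(\cite{Ce})} There is a $\mathcal C^\infty$ free boundary saddle disk in $\B^3$ with a hyperbolic point in the interior of $\B^3$.
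\end{enumerate}
\end{theorem}

The sphere in (a) has hyperbolic points too, since a complete surface in $\Sp^3$ with $\kappa_1\kappa_2\equiv0$ is totally geodesic \cite{OS}. The disk in (b) is that of \cite[Theorem 1.1]{Ce}. By \cite[Proposition 3.1 and proof of Proposition 3.4]{Ce}, it has normal curvatures of both signs at every point of its non-planar piece.

\begin{proposition}\label{pro:RP2}
There is a saddle immersion of the projective plane in $\Sp^3$ which has hyperbolic points.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:standard}, we may assume that the sphere in Theorem \ref{thm:seeds}(a) has two disjoint standard disks. Removing their interiors leaves an annulus $\Sigma^\circ$. Its connected triple cover $\widehat\Sigma$ is again an annulus, and each of its two boundary circles covers a boundary circle of $\Sigma^\circ$ three times. As in Remark \ref{rem:attach}, we attach the disk of Proposition \ref{pro:caps}(i) to one of them and the M\"obius band of Proposition \ref{pro:caps}(ii) to the other. The resulting closed surface is the union of a disk and a M\"obius band along their boundaries, that is, a projective plane.
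\end{proof}

To identify regular homotopy classes we use Pinkall's classification \cite{Pi}, which we now recall. Let $f$ be an immersion of a closed connected surface $\Sigma$ in $\Sp^3$, and let $\gamma\subset\Sigma$ be a simple closed curve with a thin tubular neighborhood $U$. Deform $f|_U$ to an embedding by a regular homotopy, and let $q_f([\gamma])\in\Z/4$ be the linking number of the core of the resulting band with its whole boundary, oriented parallel to the core. This defines a map $q_f:H_1(\Sigma;\Z/2)\to\Z/4$ with
\begin{equation}\label{eq:quadratic}
q_f(x+y)=q_f(x)+q_f(y)+2\,x\cdot y,
\end{equation}
where $x\cdot y$ is the intersection form. We call such a map a \emph{quadratic form}.

\begin{theorem}[\cite{Pi}]\label{thm:pinkall}
Let $f:\Sigma\to\Sp^3$ and $g:\Sigma'\to\Sp^3$ be immersions of closed connected surfaces. If $q_f$ and $q_g$ are isomorphic, then there is a diffeomorphism $\varphi:\Sigma\to\Sigma'$ such that $f$ is regularly homotopic to $g\circ\varphi$.
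\end{theorem}

Pinkall works in $\R^3$. The statement above follows by stereographic projection from a point outside both images.

\begin{lemma}\label{lem:sum}
Let $f_j:\Sigma_j\to\Sp^3$, $j=1,2$, be saddle immersions of closed connected surfaces, both with hyperbolic points. Then there is a saddle immersion $f$ of $\Sigma_1\#\Sigma_2$, with hyperbolic points, such that $q_f$ is the orthogonal sum of $q_{f_1}$ and $q_{f_2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:standard}, we may assume that each $f_j$ has a standard disk $D_j$. After composing $f_2$ with a projective transformation, both disks have the same chart; see Remark \ref{rem:projective}. These changes are regular homotopies, so they do not affect $q_{f_j}$. We remove the interiors of $D_1$ and $D_2$ and attach a neck, which gives the saddle immersion $f$.

The group $H_1(\Sigma_1\#\Sigma_2;\Z/2)$ is the orthogonal sum of the groups $H_1(\Sigma_j;\Z/2)$. Each of these has a basis of simple closed curves in $\Sigma_j\setminus D_j$, near which $f=f_j$. By \eqref{eq:quadratic}, a quadratic form is determined by its values on a basis, and the lemma follows.
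\end{proof}

\subsection*{Proof of Theorem \ref{thm:sphere}}
Let $f$ be an immersion of a closed connected surface $\Sigma$ in $\Sp^3$. By Theorem \ref{thm:pinkall}, it suffices to find a saddle immersion whose quadratic form is isomorphic to $q_f$. If $\Sigma$ is a sphere, we take an equator. Otherwise $\Sigma$ is a connected sum of tori or of projective planes, and by \eqref{eq:quadratic} the form $q_f$ is an orthogonal sum of quadratic forms on the summands. In view of Lemma \ref{lem:sum}, we only need to realize every quadratic form on the projective plane and on the torus by a saddle immersion with hyperbolic points.

On the projective plane, the generator $x$ satisfies $x\cdot x=1$, so \eqref{eq:quadratic} forces $q(x)=\pm1$. A reflection of $\Sp^3$ changes the sign of linking numbers. Hence the immersion of Proposition \ref{pro:RP2} and its mirror image realize both values.

On the torus $(\R/2\pi\Z)^2$, with coordinate circles $a$ and $b$, a quadratic form is determined by $q(a),q(b)\in\{0,2\}$. Consider the coverings of the Clifford torus
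$$g_{jk}(\theta_1,\theta_2):=\frac1{\sqrt2}\left(e^{ij\theta_1},e^{ik\theta_2}\right),\qquad j,k\in\{1,2\},$$
all of which satisfy $\kappa_1\kappa_2=-1$. If $j=1$, the band around $a$ is unknotted and untwisted, that is, isotopic to a planar annulus, and $q(a)=0$. If $j=2$, the band is a double cover of that one. It is then regularly homotopic to an embedded band that follows, lying flat, a plane knot diagram with exactly one crossing. The core of this band has linking number $\pm1$ with each boundary curve, with the same sign for both, and so $q(a)=2$. The same argument applies to $b$ and $k$. Thus the maps $g_{jk}$ realize all four forms, and Theorem \ref{thm:sphere} is proved. \qed

\subsection*{Proof of Theorem \ref{thm:ball}}
We must construct a non-orientable surface with $k\geq1$ cross-caps and $b\geq1$ boundary components. Write $k=2h+e$ with $e\in\{0,1\}$. Let $\Delta$ be the disk in Theorem \ref{thm:seeds}(b). By Lemma \ref{lem:standard}, we may assume that it has pairwise disjoint standard disks $D_0,\dots,D_{h+b-1}$.

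Take the connected triple cover of the annulus $\Delta\setminus\operatorname{int}D_0$. To the boundary circle lying over $\partial D_0$, attach the M\"obius band of Proposition \ref{pro:caps}(ii) if $e=1$, and the disk of Proposition \ref{pro:caps}(i) if $e=0$. We obtain a saddle surface $\Sigma_0$ with one boundary component and Euler characteristic $1-e$. For $k=b=1$, this is already the desired M\"obius band. Each $D_j$ with $j\geq1$ has three lifts to $\Sigma_0$, and they are standard disks with the same chart.

For $1\leq j\leq h$, we remove the interiors of two lifts of $D_j$ and attach a neck. Each such step lowers the Euler characteristic by $2$. The resulting surface is non-orientable. This is clear if $e=1$. If $e=0$, then $h\geq1$, and an orientation of the disk $\Sigma_0$ induces the same orientation of the $z$-plane through both lifts of $D_1$. By Remark \ref{rem:neck}, it does not extend across the neck. We now have a non-orientable surface with one boundary component and Euler characteristic $1-k$, hence with $k$ cross-caps.

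For $h<j\leq h+b-1$, we take a new copy of $\Delta$ and join its disk $D_j$ to one lift of $D_j$ by a neck. This is an interior connected sum with a disk, so it adds one boundary component and no cross-caps. The final surface has the required topology, and it is saddle and contained in $\B^3$ by Remark \ref{rem:attach}. Near each of its boundary points it is a copy of $\Delta$ near a point of $\partial\Delta$, and so it is free boundary. This proves Theorem \ref{thm:ball}. \qed

\begin{thebibliography}{KKMS}

\bibitem[A]{A} F. J. Almgren, \emph{Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem}, Ann. of Math. \textbf{84} (1966), 277--292.

\bibitem[Ce]{Ce} A. Cerezo, \emph{Free boundary saddle disks in the unit ball}, preprint (2025), arXiv:2511.02812.

\bibitem[CG]{CG} C. Connell, M. Ghomi, \emph{Topology of negatively curved real affine algebraic surfaces}, J. Reine Angew. Math. \textbf{624} (2008), 1--26.

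\bibitem[CU]{CU} C. Connell, J. Ullman, \emph{Ends of negatively curved surfaces in Euclidean space}, Manuscripta Math. \textbf{131} (2010), 275--303.

\bibitem[FS]{FS} A. Fraser, R. Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem[GMT]{GMT} J. A. G\'alvez, P. Mira, M. P. Tassi, \emph{Analytic saddle spheres in $\Sp^3$ are equatorial}, Math. Ann. \textbf{389} (2024).

\bibitem[KKMS]{KKMS} M. Karpukhin, R. Kusner, P. McGrath, D. Stern, \emph{Embedded minimal surfaces in $\Sp^3$ and $\B^3$ via equivariant eigenvalue optimization}, preprint (2024), arXiv:2402.13121.

\bibitem[L]{L} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. \textbf{92} (1970), 335--374.

\bibitem[MM]{MM} Y. Martinez-Maure, \emph{Contre-exemple \`a une caract\'erisation conjectur\'ee de la sph\`ere}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{332} (2001), 41--44.

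\bibitem[Me]{Me} W. H. Meeks III, \emph{The classification of complete minimal surfaces in $\R^3$ with total curvature greater than $-8\pi$}, Duke Math. J. \textbf{48} (1981), 523--535.

\bibitem[N]{N} J. C. C. Nitsche, \emph{Stationary partitioning of convex bodies}, Arch. Rational Mech. Anal. \textbf{89} (1985), 1--19.

\bibitem[OS]{OS} B. O'Neill, E. Stiel, \emph{Isometric immersions of constant curvature manifolds}, Michigan Math. J. \textbf{10} (1963), 335--339.

\bibitem[Pa]{Pa} G. Panina, \emph{New counterexamples to A. D. Alexandrov's hypothesis}, Adv. Geom. \textbf{5} (2005), 301--317.

\bibitem[Pi]{Pi} U. Pinkall, \emph{Regular homotopy classes of immersed surfaces}, Topology \textbf{24} (1985), 421--434.

\bibitem[T]{T} C. A. Toro Cardona, \emph{Non-existence of free boundary minimal M\"obius bands in the unit three-ball}, preprint (2024).

\end{thebibliography}

\end{document}
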